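\documentclass{amsart}

\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcounter{thlistctr}
\newenvironment{thlist}{\
\begin{list}{\rm(\alph{thlistctr})}%
{\setlength{\labelwidth}{3ex}\setlength{\labelsep}{1ex}%
\setlength{\leftmargin}{6ex}\usecounter{thlistctr}}}{\end{list}}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
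\newcommand{\bP}{{\bf P}}
\newcommand{\bS}{{\bf S}}
\newcommand{\RT}{{\sf RT}}
\newcommand{\UI}{{\sf UI}}
\newcommand{\ro}{{\rm o}}
\newcommand{\rO}{{\rm O}}
\newcommand{\Prob}{{\rm Pr}}
\newcommand{\abar}{\overline{a}}

\title[Counting Functions and MSO Limit Laws]
{Counting Functions that Force a Monadic Second-Order Limit Law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\cA$ be a class of finite relational structures closed under disjoint
unions and components, let $a(n)$ count its members of size $n$ up to
isomorphism, and let $\rho$ be the radius of convergence of $\sum a(n)x^n$.
We determine exactly when a logical limit law can be deduced from $a(n)$ alone:
all such classes with counting function $a(n)$ have a monadic second-order limit
law iff $\rho>0$, $a(n-1)/a(n)\to\rho$, and an explicit uniform integrability
condition holds. When $a(n)\rho^n$ is regularly varying of index $\alpha$, this
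happens iff $\alpha>-1$. The limit law for $\alpha>-1$, which we also prove for
labelled structures, settles a conjecture of Compton. Woods had proved the
conjecture under an extra hypothesis on the connected members.

We also show that Compton's test for a 0--1 law, $a(n-1)/a(n)\to1$, holds iff
almost every member of $\cA$ has two isomorphic components. This gives a common
generalization of sufficient conditions of Bell, Bell and Burris, and Stewart,
and shows that the order of magnitude of $\log a(n)$ can suffice for a 0--1 law.
\end{abstract}

\maketitle

\section{Introduction}

Compton (\cite{Compton1987}, \cite{Compton1989}) discovered that a monadic
second-order (MSO) limit law can sometimes be proved just by counting.\footnote
{A class has a \emph{limit law} for a logic if, for every sentence, the
proportion of its members of size $n$ that satisfy the sentence converges. It has
a \emph{0--1 law} if the limit is always $0$ or $1$. See the Appendix for MSO.}
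His method applies to \emph{adequate} classes $\cA$ of finite relational
structures, those closed under disjoint unions and under taking components.
Let $a(n)$ count the members of $\cA$ of size $n$ up to isomorphism, let $p(n)$
count the connected ones, and let $\rho$ be the radius of convergence of
$\bA(x)=\sum a(n)x^n$. Sizes are normalized so that their gcd is $1$.

\begin{theorem}[Compton]\label{compton}
Let $\cA$ be an adequate class with $\rho>0$.
\begin{thlist}
\item
$\cA$ has a MSO 0--1 law iff it has a first-order 0--1 law iff
\begin{equation}\label{test}
	a(n-1)/a(n)\ \to\ 1.
\end{equation}
\item
If $a(n-1)/a(n)\to\rho$, and for some $K$ one has $a(n-k)\le K\rho^k a(n)$
whenever $K\le k\le n$, then $\cA$ has a MSO limit law.
\end{thlist}
\end{theorem}

Each part leaves a basic question open. For (b), the question is which counting
functions yield a limit law. If $a(n)\sim Cn^\alpha\rho^{-n}$, then (b) applies
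only for $\alpha\ge0$, and so misses a class as natural as the unary functions,
where $\alpha=-1/2$. Compton conjectured that such asymptotics for $a(n)$ would
still be enough (see \cite{Woods1997}). The main results in this direction are:
(1) Woods's theorem \cite{Woods1997}, which gives the limit law for
$-1<\alpha<0$ under the additional hypothesis $p(n)=\rO(\rho^{-n}/n)$, and
(2) the theorems of Stark \cite{Stark2006} and Nietlispach \cite{Niet2008} on
logarithmic and quasi-logarithmic classes, in which $np(n)\rho^n$ is close to a
constant, at least on average. Classes with more components are treated in
\cite{BeBu2003} and \cite{GrSt2006}. The book \cite{density} and the survey
\cite{BeBu2011} give accounts of the subject.

For (a), the question is how to recognize the classes that satisfy \eqref{test}.
It is sufficient that $p(n)$ be polynomially bounded (Bell \cite{Bell2002}), that
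$p(n-1)/p(n)\to1$ (Bell and Burris \cite{BeBu2003}), or that
$p(n)=\ro\big(p(1)+\cdots+p(n)\big)$ (Stewart; see \cite{BeBu2004}). The Sandwich
Theorems of \cite{BeBu2004} transfer \eqref{test} from one class to another.
Bell, Burris and Yeats \cite{BBY2012} dealt with MSO-definable classes of
forests, and singled out the lack of a general way to check \eqref{test}.

This paper gives a necessary and sufficient condition in each case. Say that
$a(n)$ \emph{forces} a limit law if every adequate class with counting function
$a(n)$ has one. Then \emph{$a(n)$ forces a MSO limit law iff $\rho>0$,
$a(n-1)/a(n)\to\rho$, and}
\begin{equation}\label{UI intro}
	\lim_{K\to\infty}\ \limsup_{n\to\infty}
	\sum_{k\,:\,a(n-k)>K\rho^ka(n)}\frac{p(k)\,a(n-k)}{a(n)}\ =\ 0.
\end{equation}
Since $a$ determines $p$, this is a condition on $a$. From it we deduce that
\emph{if $a(n)\sim n^\alpha L(n)\rho^{-n}$, with $L$ slowly varying, then $a(n)$
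forces a MSO limit law iff $\alpha>-1$.} Thus Compton's conjecture is true, and
the range of exponents is exact. For 0--1 laws we show that \emph{\eqref{test}
holds iff almost every member of $\cA$ has two isomorphic components.}

There are three steps, all elementary. The first, in $\S$\ref{sec sqfree}, uses
the factorization of $\bA(x)$ through $\bA(x^2)$ to show that, when square-free
structures are rare, a jump of $a(n)$ must come from a larger jump at a smaller
size. The second, in $\S\S$\ref{sec suff}--\ref{sec nec}, identifies the only
other obstacle to a limit law, a sparse family of components that keeps
appearing at special sizes. The third, in $\S$\ref{sec taub}, is an averaging
argument showing that regularity of $a(n)$ removes this obstacle. The results
are assembled in $\S$\ref{sec main}.

\section{Preliminaries}

Throughout, $\cA$ is an adequate class in a finite relational language. It
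contains the empty structure and at least one other, and isomorphic structures
are identified. The class of its connected members is $\cP$. If $d$ is the gcd
of the cardinalities of the members of $\cA$, the \emph{size} $|X|$ of $X$ is its
cardinality divided by $d$. So we can fix $n_0\ge1$ with $a(n)>0$ for $n\ge n_0$.

A boldface letter denotes a power series whose coefficients carry the same
letter in lowercase. Coefficients with a negative index are $0$. One has
$$
	\bA(x)\ =\ \prod_{n\ge1}(1-x^n)^{-p(n)},
$$
and $\rho$ is the smaller of $1$ and the radius of convergence of $\bP(x)$.
Logarithmic differentiation gives
\begin{equation}\label{rec}
	na(n)\ =\ \sum_{k=1}^n \ell(k)a(n-k),
	\qquad\text{where }\ \ell(k):=\sum_{j\mid k}jp(j).
\end{equation}
Adding a fixed structure is an injective operation, so
\begin{equation}\label{mono}
	a(m)\ \le\ a(n)\qquad\text{whenever } n-m\ge n_0.
\end{equation}
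Any function $p$ with $p(n)\le2^n$ can be realized by taking suitable
two-colored chains as the components. We use this in the examples.

Let $\Prob_n$ be the uniform distribution on the members of size $n$. For
$C\in\cP$, let $N_C(X)$ be the number of components of $X$ isomorphic to $C$, and
for $\cQ\subseteq\cP$ let $N_\cQ:=\sum_{C\in\cQ}N_C$. For finite
$\cF\subseteq\cP$ and integers $m_C\ge0$,
\begin{equation}\label{joint}
	\Prob_n\big(N_C\ge m_C\text{ for all }C\in\cF\big)
	\ =\ a\Big(n-\sum_{C\in\cF}m_C|C|\Big)\Big/a(n).
\end{equation}
We write $a\in\RT_\tau$ if $a(n-1)/a(n)\to\tau$. In that case $\tau=\rho$.
The next lemma goes back to \cite{Compton1987}.

\begin{lemma}\label{RT lem}
\begin{thlist}
\item
If $\tau>0$ and $a(n-|C|)/a(n)\to\tau^{|C|}$ for all $C\in\cP$, then
$a\in\RT_\tau$.
\item
If $\cA$ has a first-order limit law, then $a(n-|C|)/a(n)\to\rho^{|C|}$ for all
$C\in\cP$.
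\end{thlist}
\end{lemma}
\begin{proof}
The integers $k$ with $a(n-k)/a(n)\to\tau^k$ form a group, and the sizes of the
components have gcd $1$. This gives (a). For (b), the property $N_C\ge1$ is
first-order, so $a(n-|C|)/a(n)$ converges by \eqref{joint}. The ratio test,
applied in each residue class modulo $|C|$, shows that the limit is $\rho^{|C|}$.
\end{proof}

\section{Square-Free Structures}\label{sec sqfree}

\subsection{The series $\bS_t(x)$}

A member of $\cA$ is \emph{$t$-free} if $N_C<t$ for every $C\in\cP$, and
\emph{square-free} if it is $2$-free. Let $\bS_t(x)$ be the generating function
of the $t$-free members. Dividing each multiplicity by $t$, with remainder, gives
\begin{equation}\label{factor}
	\bA(x)\ =\ \bS_t(x)\cdot\bA(x^t),\qquad
	\bS_{2t}(x)\ =\ \bS_2(x)\cdot\bS_t(x^2).
\end{equation}
It is convenient to compare $s_t(n)$ with $\abar(n):=\max_{m\le n}a(m)$.

\begin{lemma}\label{tfree}
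If $s_2(n)=\ro\big(\abar(n)\big)$, then $s_t(n)=\ro\big(\abar(n)\big)$ for every
power $t$ of $2$.
\end{lemma}
\begin{proof}
Assume this for $t$, and let $\varepsilon>0$. By \eqref{mono}, for all large $j$,
$$
	s_t(j)\ \le\ \varepsilon\,\abar(j)\ \le\ \varepsilon\sum_{i=0}^{n_0-1}a(j-i).
$$
In the sum $s_{2t}(n)=\sum_j s_t(j)s_2(n-2j)$, any fixed number of initial terms
contribute $\ro\big(\abar(n)\big)$. By \eqref{factor} the other terms contribute
at most
$$
	\varepsilon\sum_{i=0}^{n_0-1}\sum_j a(j-i)s_2(n-2j)
	\ =\ \varepsilon\sum_{i=0}^{n_0-1}a(n-2i)\ \le\ \varepsilon n_0\,\abar(n).
$$
So the assertion holds for $2t$.
\end{proof}

\subsection{From square-free structures to the ratio test}

\begin{proposition}\label{sqfree prop}
If $s_2(n)=\ro\big(\abar(n)\big)$, then $a\in\RT_1$.
\end{proposition}
\begin{proof}
If $\cP$ has only one member, then $a(n)=1$ for all $n\ge0$. Otherwise let $C$ be
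any member of $\cP$, let $C'$ be a different one, and let $c,c'$ be their sizes.
By Lemma \ref{RT lem}(a) it is enough to prove $a(n)/a(n-c)\to1$.

The difference $b(n):=a(n)-a(n-c)$ counts the members of size $n$ with $N_C=0$.
Adding a copy of $C'$ shows that $b(n+c')\ge b(n)$. Hence, for $u\ge1$,
\begin{equation}\label{lower}
	a(n-c+uc)\ \ge\ \sum_{i=0}^{u-1}b(n+ic)\ \ge\ \frac{u}{c'}\,b(n),
\end{equation}
where the second inequality keeps only the terms with $c'\mid i$. Taking $n=0$
shows that $\abar(n)\to\infty$.

Put $J:=n_0+c$ and
$$
	M(n)\ :=\ \max_{J\le j\le n}\frac{a(j)}{a(j-c)}.
$$
Fix a power $t>n_0$ of $2$. Let $n$ be large, and put $N:=n-c+tc-n_0$. For
$m\le N$ consider
$$
	a(m)\ =\ \sum_j a(j)s_t(m-tj).
$$
By Lemma \ref{tfree}, and since $\abar(N)\to\infty$, the terms with $j<J$ total
at most $\abar(N)/2$. The other nonzero terms have $J\le j\le N/t\le n-1$, so they
total at most
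$$
	M(n-1)\sum_j a(j-c)s_t(m-tj)\ =\ M(n-1)\,a(m-tc)\ \le\ M(n-1)\,a(n-c),
$$
by \eqref{factor} and \eqref{mono}. Maximizing over $m$ gives
$\abar(N)\le2M(n-1)a(n-c)$.

Now apply \eqref{lower} with $u=t-n_0$, noting that $n-c+uc\le N$. We obtain
\begin{equation}\label{contract}
	1\ \le\ \frac{a(n)}{a(n-c)}\ \le\ 1+\frac{2c'}{t-n_0}\,M(n-1)
	\qquad\text{for } n\ge n_1(t).
\end{equation}
For one choice of $t\ge n_0+4c'$, this gives $M(n)\le\max\big(M(n-1),2\big)$ for
large $n$. So $M$ is bounded. As $t$ can be arbitrarily large, \eqref{contract}
now gives $a(n)/a(n-c)\to1$.
\end{proof}

\subsection{Conditions on the components}

The Sandwich Theorems of \cite{BeBu2004} compare $p(n)$ with the counting
function of a class that is already known to satisfy \eqref{test}.
Proposition \ref{sqfree prop} allows $\cA$ to serve as its own comparison class.
Let
$$
	h(n)\ :=\ \sum_{k=1}^n\ell(k)\,a\big(\lfloor(n-k)/2\rfloor\big).
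$$

\begin{proposition}\label{h prop}
If $np(n)=\ro\big(h(n)\big)$, then $a\in\RT_1$.
\end{proposition}
\begin{proof}
We have $\bH(x)=(1+x)\bA(x^2)\cdot x\bA'(x)/\bA(x)$. So by \eqref{factor},
$$
	\bH(x)\cdot\bS_2(x)\ =\ (1+x)\,x\bA'(x),
$$
and the coefficient of $x^n$ here is at most $2n\abar(n)$.

Given $\varepsilon>0$, choose $K$ with $kp(k)\le\varepsilon h(k)$ for $k>K$. Add up
the sizes of the components of all the square-free members of size $n$. In each
member, the components of size at most $K$ have total size at most
$c_K:=\sum_{k\le K}kp(k)$. A given component of size $k$ occurs in at most
$s_2(n-k)$ of these members. Therefore
$$
	(n-c_K)s_2(n)\ \le\ \sum_{k>K}kp(k)s_2(n-k)\ \le\ 2\varepsilon n\,\abar(n).
$$
Thus $s_2(n)=\ro\big(\abar(n)\big)$, and Proposition \ref{sqfree prop} applies.
\end{proof}

\begin{corollary}\label{tests}
Each of the following conditions implies $a\in\RT_1$.
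\begin{thlist}
\item
$p(n)=\ro\big(a(\lfloor n/2\rfloor)\big)$.
\item
$p(n)=\ro\big(\sum_{k\le n}(n-k+1)^rp(k)\big)$ for some $r\ge0$.
\item
For large $n$, $\log a(n)$ lies between two positive multiples of $n/g(n)$, where
$g$ is positive and nondecreasing, $g(n)=\rO(n^{1/3})$, and
$g(n)=\ro\big(g(e^{\sqrt n})\big)$.
\end{thlist}
\end{corollary}
\begin{proof}
For (a), let $m=\lfloor n/2\rfloor$. Since $\ell(2i)\ge\ell(i)$, the terms of
$h(n)$ with $k$ even give $h(n)\ge\sum_i\ell(i)a(m-i)=ma(m)$.

For (b), we can assume $\cP$ is infinite, since otherwise (a) holds. A class
generated by $R$ components whose sizes have gcd $1$ has a counting function
asymptotic to a positive multiple of $n^{R-1}$ (\cite[Theorem 2.48]{density}).
So there is an $I$ with $a(\lfloor i/2\rfloor)\ge(i+1)^{r+1}$ for $i\ge I$. Let
$\sigma(n)$ be the sum in (b). It is nondecreasing in $n$, so by hypothesis its
terms with $k>n-I$ total $\ro\big(\sigma(n)\big)$. Using $k(n-k+1)\ge n$, we get
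$$
	h(n)\ \ge\ \sum_{k\le n-I}kp(k)(n-k+1)^{r+1}\ \ge\ \big(1-\ro(1)\big)\,n\sigma(n).
$$

For (c), suppose that (a) fails. Then $p(k)\ge a(\lfloor k/2\rfloor)/k$ for
infinitely many $k$. For these $k$, once they are large,
$\log p(k)\ge c_1k/g(k)$ with a constant $c_1>0$. Let
$m=\lfloor\sqrt{p(k)}\rfloor$ and $N=mk$, so that $N\ge e^{\sqrt k}$. Counting the
sums of $m$ components of size $k$ gives $a(N)\ge p(k)^m/m!\ge p(k)^{m/2}$. Hence
$$
	\frac{c_1}{2g(k)}\ \le\ \frac{\log a(N)}{N}\ =\ \rO\Big(\frac1{g(N)}\Big)
	\ =\ \ro\Big(\frac1{g(k)}\Big),
$$
a contradiction.
\end{proof}

Condition (b) contains Bell's theorem (take $r$ large), and the theorems of Bell
and Burris and of Stewart (take $r=0$). The series in the class $\mathfrak S$ of
\cite{BBY2012} also satisfy (b) with $r=0$: each has a period $D$ such that
$p(n-jD)\ge p(n)/2$ for fixed $j$ and large $n$. Condition (c) involves neither
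$p(n)$ nor the local behavior of $a(n)$. It allows $g$ to be any positive power
of any iterated logarithm.

\subsection{Being disconnected is not enough}

One might hope to replace ``has two isomorphic components'' by ``has two
components''. This fails even when $\rho=1$.

\begin{example}\label{disc ex}
We construct finite sets $\cP_1\subset\cP_2\subset\cdots$ of components and
integers $m_j$. Let $\cP_1$ consist of two components of size $1$, and let
$m_1=3$. Let $a_j$ be the counting function of the class generated by $\cP_j$,
and $b_j(n):=a_j(n)-a_j(n-1)$. We maintain $a_j(m_j)\ge4^j$.

As $a_j$ is asymptotic to a nonconstant polynomial, we can choose $k>m_j$ with
$$
	a_j(k+m_j)\le2a_j(k)\qquad\text{and}\qquad 2^{j+2}\le a_j(k)\le e^{\sqrt k}.
$$
Add $\pi:=\lceil2^{-j}a_j(k)\rceil$ components of size $k$, and put
$m_{j+1}:=k+m_j<2k$. Then $b_{j+1}(m_{j+1})\ge\pi b_j(m_j)$, and
$$
	4^{j+1}\ \le\ a_{j+1}(m_{j+1})\ =\ a_j(k+m_j)+\pi a_j(m_j)
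	\ \le\ (1+2^{1-j})\,\pi a_j(m_j).
$$
So $b_j(m_j)/a_j(m_j)$ is bounded away from $0$. Later components are too large
to affect these numbers, and hence the class generated by $\bigcup_j\cP_j$ fails
\eqref{test}. Yet it has $p(n)=\ro\big(a(n)\big)$, and $\rho=1$ because
$p(n)\le e^{\sqrt n}$.
\end{example}

\section{Rare Components}\label{sec rare}

For $\cQ\subseteq\cP$ define
$$
	\mu(\cQ)\ :=\ \sum_{C\in\cQ}\rho^{|C|},\qquad\quad
	e_n(\cQ)\ :=\ \sum_{C\in\cQ}\frac{a(n-|C|)}{a(n)}.
$$
By \eqref{joint}, $\Prob_n(N_\cQ>0)\le e_n(\cQ)$. When $\rho>0$ we also put
$$
	w(n):=a(n)\rho^n,\qquad \lambda(k):=\ell(k)\rho^k,\qquad
	\cP_{n,K}:=\big\{C\in\cP: w(n-|C|)>Kw(n)\big\}.
$$
Then $C$ contributes $\rho^{|C|}w(n-|C|)/w(n)$ to $e_n(\cQ)$, and \eqref{rec} becomes
\begin{equation}\label{wrec}
	nw(n)\ =\ \sum_{k=1}^n\lambda(k)w(n-k).
\end{equation}

\begin{definition}
We write $a\in\UI$ if $\rho>0$ and
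$\lim_{K\to\infty}\limsup_{n\to\infty}e_n(\cP_{n,K})=0$.
\end{definition}

This is condition \eqref{UI intro}. It says that the functions
$C\mapsto w(n-|C|)/w(n)$ are uniformly integrable with respect to $\mu$. Under
the hypotheses of Theorem \ref{compton}(b), the set $\cP_{n,K}$ is empty for
large $K$ and $n$.

\subsection{Sufficiency of $\UI$}\label{sec suff}

\begin{proposition}\label{suff}
If $0<\rho<1$ and $a\in\RT_\rho\cap\UI$, then $\cA$ has a MSO limit law.
\end{proposition}
\begin{proof}
Let $Z_C$, for $C\in\cP$, be independent random variables with
$\Prob(Z_C\ge m)=\rho^{m|C|}$, and let $Z_\cQ:=\sum_{C\in\cQ}Z_C$. By \eqref{joint}
and $\RT_\rho$, for each finite $\cF\subseteq\cP$ the vector $(N_C)_{C\in\cF}$
converges in distribution to $(Z_C)_{C\in\cF}$.

Given a MSO-sentence, take $\cP_1,\ldots,\cP_r$ and $c$ as in
Lemma \ref{logic}, and write $\langle y\rangle:=\min(y,c)$. It suffices to show
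that $\big(\langle N_{\cP_i}\rangle\big)_{i\le r}$ converges in distribution to
$\big(\langle Z_{\cP_i}\rangle\big)_{i\le r}$. This is true with $\cP_i\cap\cF$ in
place of $\cP_i$, and
$\langle Z_{\cP_i\cap\cF}\rangle\to\langle Z_{\cP_i}\rangle$ almost surely as
$\cF$ increases to $\cP$. So we only need to show, for each $i$, that
$$
	\Delta_i(\cF)\ :=\ \limsup_{n\to\infty}
	\Prob_n\big(\langle N_{\cP_i}\rangle\ne\langle N_{\cP_i\cap\cF}\rangle\big)
$$
tends to $0$ as $\cF$ increases to $\cP$.

If $\mu(\cP_i)=\infty$, then $Z_{\cP_i}=\infty$ almost surely by the
Borel--Cantelli lemma, and so $\Delta_i(\cF)\le\Prob(Z_{\cP_i\cap\cF}<c)\to0$.
If $\mu(\cP_i)<\infty$, then for any $K$,
$$
	\Delta_i(\cF)\ \le\ \limsup_{n\to\infty}e_n(\cP_i\smallsetminus\cF)
	\ \le\ K\mu(\cP_i\smallsetminus\cF)+\limsup_{n\to\infty}e_n(\cP_{n,K}).
$$
Let $\cF$ increase to $\cP$, and then let $K\to\infty$.
\end{proof}

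\subsection{Necessity of $\UI$}\label{sec nec}

For $\cQ\subseteq\cP$, let $\cA^\cQ$ be obtained from $\cA$ by adding a unary
predicate that holds of exactly those points whose component is in $\cQ$. This is
an adequate class with the same counting function as $\cA$, and in it $N_\cQ>0$
is a first-order property. The next lemma is a gliding hump argument, of the kind
used to prove the Vitali--Hahn--Saks theorem.

\begin{lemma}\label{hump}
Suppose $a(n-|C|)/a(n)\to\rho^{|C|}$ for all $C\in\cP$. Suppose also that there is
an $\eta>0$ with the following property: for all $\delta>0$ and $M$ there are a
finite $\cQ\subseteq\cP$ and an integer $m$ such that
\begin{equation}\label{hump cond}
	|C|>M\text{ for all }C\in\cQ,\qquad\mu(\cQ)<\delta,\qquad
	\Prob_m(N_\cQ>0)\ge\eta.
\end{equation}
Then some $\cA^\cQ$ has no first-order limit law.
\end{lemma}
\begin{proof}
Choose $M_0<M_1<\cdots$ and $\cQ_i,m_i$ recursively, starting with $M_0=n_0$. Let
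$\cQ_i,m_i$ satisfy \eqref{hump cond} with $M=M_{i-1}$ and $\delta=2^{-i}\eta/2$.
Note that $m_i>M_{i-1}$. For finite $\cF$ one has $e_n(\cF)\to\mu(\cF)$, so we can
then choose $M_i>M_{i-1}$ with $e_{M_i}(\cQ_1\cup\cdots\cup\cQ_i)<\eta/2$.

Let $\cQ:=\bigcup_i\cQ_i$. For $j>i$, the members of $\cQ_j$ have size greater
than $M_i$. So $\Prob_n(N_\cQ>0)$ is less than $\eta/2$ at each $n=M_i$, $i\ge1$,
and it is at least $\eta$ at each $n=m_i$.
\end{proof}

\begin{proposition}\label{nec}
If every $\cA^\cQ$ has a first-order limit law, then $\rho>0$ and
$a\in\RT_\rho\cap\UI$.
\end{proposition}
\begin{proof}
By Lemma \ref{RT lem}(b), the first hypothesis of Lemma \ref{hump} holds. So the
second must fail.

Suppose $\rho=0$. Then $\mu$ vanishes, and Bell \cite{Bell2000} proved that
$\limsup p(n)/a(n)=1$. Choose $m>M$ with $p(m)\ge a(m)/2$. The set of all
components of size $m$ satisfies \eqref{hump cond} with $\eta=1/2$, a
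contradiction. Thus $\rho>0$, and $a\in\RT_\rho$ by Lemma \ref{RT lem}(a).

Suppose $a\notin\UI$. Then there is an $\varepsilon\in(0,1)$ such that
$\limsup_ne_n(\cP_{n,K})>\varepsilon$ for every $K$. Given $\delta$ and $M$, take
$K>\max(1,2/\delta)$. By $\RT_\rho$, the set $\cP_{n,K}$ has no member of size at
most $M$ when $n$ is large. Fix such an $n$ with $e_n(\cP_{n,K})>\varepsilon$.
Each component contributes at most $1$ to $e_n$, so some $\cQ\subseteq\cP_{n,K}$
has $\varepsilon<e_n(\cQ)<2$. Then $\mu(\cQ)\le e_n(\cQ)/K<\delta$.

We claim that $\Prob_m(N_\cQ>0)\ge\varepsilon/2$ for some $m$. Let $b(m)$ count
the members of size $m$ with $N_\cQ=0$. If the claim fails, then $b(m)\ge a(m)/2$
for all $m$, and hence
$$
	\Prob_n(N_\cQ=1)\ =\ \sum_{C\in\cQ}\frac{b(n-|C|)}{a(n)}
	\ \ge\ \frac{e_n(\cQ)}2\ >\ \frac\varepsilon2.
$$
So the claim holds after all. This gives \eqref{hump cond} with
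$\eta=\varepsilon/2$, again a contradiction.
\end{proof}

Condition $\UI$ implies a lower bound of Chebyshev type for the components.

\begin{lemma}\label{cheb}
If $0<\rho<1$ and $a\in\RT_\rho\cap\UI$, then there is a $c\in(0,1)$ with
$$
	\sum_{k\le n}kp(k)\rho^k\ \ge\ cn\qquad\text{for large }n.
$$
In particular $\bA(\rho)=\infty$.
\end{lemma}
\begin{proof}
Since $p(j)=\rO(\rho^{-4j/3})$, and proper divisors of $k$ are at most $k/2$, one
has $\lambda(k)-kp(k)\rho^k=\rO(k^2\rho^{k/3})$. By $\RT_\rho$ one has
$w(n-k)/w(n)=\rO(\rho^{-k/4})$, uniformly in $k\ge0$ and $n\ge n_0$. So
\eqref{wrec} gives
$$
	n\ =\ \sum_{k\le n}kp(k)\rho^k\,\frac{w(n-k)}{w(n)}+\rO(1)
	\ \le\ K\sum_{k\le n}kp(k)\rho^k+n\,e_n(\cP_{n,K})+\rO(1).
$$
Choose $K$ with $\limsup_n e_n(\cP_{n,K})<1/2$ to obtain the bound. If $\bA(\rho)$
were finite, then $\sum p(k)\rho^k$ would converge, and the sum in the lemma
would be $\ro(n)$.
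\end{proof}

\subsection{A Tauberian lemma}\label{sec taub}

Call an eventually positive sequence $w$ \emph{slowly oscillating} if
$w(m)/w(n)\to1$ whenever $n\to\infty$ and $m/n\to1$. By chaining such
comparisons, for each $\delta\in(0,1)$ there is then a $K_\delta$ such that
\begin{equation}\label{Kdelta}
	w(m)\ \le\ K_\delta\,w(n)\qquad
	\text{for } \delta n\le m\le n/\delta\text{ and } n\text{ large}.
\end{equation}
The following lemma says that no single component can take up almost all of a
random structure. It assumes nothing about $\lambda$ beyond nonnegativity.

\begin{lemma}\label{taub}
Let $w$ and $\lambda$ be nonnegative sequences that satisfy \eqref{wrec}, with
$w(0)=1$. Suppose $w$ is slowly oscillating and
\begin{equation}\label{mean}
	w(0)+\cdots+w(n)\ =\ \rO\big(nw(n)\big).
\end{equation}
Put
$$
	g(n,\delta)\ :=\ \frac1{nw(n)}\sum_{0\le j<\delta n}\lambda(n-j)w(j).
$$
Then $\gamma(\delta):=\limsup_ng(n,\delta)$ tends to $0$ as $\delta\to0$.
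\end{lemma}
\begin{proof}
By \eqref{wrec}, $0\le g(n,\delta)\le1$. Also $\gamma(\delta)$ is nondecreasing
in $\delta$. Let $\gamma$ be its limit at $0$.

There are constants $B\ge1$ and $j_0$ such that
\begin{equation}\label{kernel}
	\sum_{i=0}^{h-1}w(j-i)\ \le\ B\min(h,j)\,w(j)\qquad\text{for } h\ge1,\ j\ge j_0.
\end{equation}
Indeed, this follows from \eqref{Kdelta} if $h\le j/2$, and from \eqref{mean} if
$h>j/2$.

Fix $\delta\in(0,1/2)$ and $\varepsilon>0$. By slow oscillation there is an
$\eta\in(0,\delta)$ such that, for large $n$, for $0\le i<h:=\lceil\eta n\rceil$
and for $\delta n\le j<n$,
$$
	(n-i)w(n-i)\ \ge\ (1-\varepsilon)\,nw(n)\qquad\text{and}\qquad
	w(j-i)\ \le\ (1+\varepsilon)\,w(j).
$$
At $n-i$, the recurrence \eqref{wrec} reads
$(n-i)w(n-i)=\sum_{j=0}^{n-1}\lambda(n-j)w(j-i)$. Averaging over $i$ gives
\begin{equation}\label{averaged}
	(1-\varepsilon)\,nw(n)\ \le\ \sum_{j=0}^{n-1}\lambda(n-j)\,\widetilde w(j),
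	\qquad\text{where }\ \widetilde w(j):=\frac1h\sum_{i=0}^{h-1}w(j-i).
\end{equation}
Fix $\delta'\in(0,\delta)$. By the choice of $\eta$ and by \eqref{kernel}, for
large $n$ we have
$$
	\widetilde w(j)\ \le\
	\begin{cases}
	(1+\varepsilon)\,w(j)&\text{if }\ \delta n\le j<n,\\
	B\,w(j)&\text{if }\ \delta'n\le j<\delta n,\\
	(B\delta'/\eta)\,w(j)&\text{if }\ j_0\le j<\delta'n.
	\end{cases}
$$
For $j<j_0$ one has $\widetilde w(j)=\rO(1/h)$, and
$\lambda(n-j)\le(n-j)w(n-j)=\rO\big(nw(n)\big)$. Thus dividing \eqref{averaged} by
$nw(n)$ yields
$$
	1-\varepsilon\ \le\ (1+\varepsilon)\big(1-g(n,\delta)\big)
	+B\big(g(n,\delta)-g(n,\delta')\big)+\frac{B\delta'}\eta+\ro(1).
$$
Rearrange, and take the upper limit in $n$:
$$
	B\gamma(\delta')\ \le\ (B-1)\gamma(\delta)+2\varepsilon+\frac{B\delta'}\eta.
$$
Let $\delta'\to0$, then $\varepsilon\to0$, and then $\delta\to0$. This gives
$B\gamma\le(B-1)\gamma$, so $\gamma=0$.
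\end{proof}

\begin{proposition}\label{SO prop}
Suppose $0<\rho<1$ and $w(n)=a(n)\rho^n$ is slowly oscillating. Then
$a\in\RT_\rho$, and $a\in\UI$ iff \eqref{mean} holds.
\end{proposition}
\begin{proof}
$\RT_\rho$ is immediate. Assume \eqref{mean}, and let $0<\delta<1/2$ and
$K\ge K_\delta$. By \eqref{Kdelta}, for large $n$ each $C\in\cP_{n,K}$ has
$n-|C|<\delta n$, and hence $|C|>n/2$. Since $p(k)\rho^k\le\lambda(k)/k$, we get
$e_n(\cP_{n,K})\le2g(n,\delta)$. So $a\in\UI$ by Lemma \ref{taub}.

Conversely, assume $a\in\UI$, and let $W(n):=w(0)+\cdots+w(n)$. By \eqref{wrec}
and Lemma \ref{cheb}, for large $n$,
$$
	\sum_{m\le2n}mw(m)\ \ge\ W(n)\sum_{k\le n}\lambda(k)\ \ge\ cnW(n).
$$
On the left, the terms with $m\le cn/2$ total at most $cnW(n)/2$. The others
total $\rO\big(n^2w(n)\big)$, by \eqref{Kdelta}. Hence $W(n)=\rO\big(nw(n)\big)$.
\end{proof}

\subsection{Labelled structures}\label{sec lab}

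Let $(dn)!\,a_L(n)$ be the number of members of $\cA$ with universe
$\{1,\ldots,dn\}$, and define $p_L(n)$ in the same way from $\cP$. Then
$\bA_L(x)=\exp\big(\bP_L(x)\big)$. Let $\rho_L$ be its radius of convergence.

\begin{proposition}\label{lab prop}
Suppose $0<\rho_L<\infty$, and $w(n):=a_L(n)\rho_L^n$ is slowly oscillating and
satisfies \eqref{mean}. Then $\cA$ has a labelled MSO limit law.
\end{proposition}
\begin{proof}
Put $\omega(C):=1/|{\rm Aut}(C)|$, so that $p_L(k)=\sum_{|C|=k}\omega(C)$. Define
$\mu$, $e_n$ and $\cP_{n,K}$ using $a_L$ and $\rho_L$, and give the term of $C$ in
$\mu$ and $e_n$ an extra factor $\omega(C)$. The recurrence \eqref{wrec} holds
with $\lambda(k)=kp_L(k)\rho_L^k$. So the first half of the proof of
Proposition \ref{SO prop} shows that $\lim_K\limsup_ne_n(\cP_{n,K})=0$.

For a uniformly random labelled member of size $n$, the expectation of the
product of falling factorials $\prod_{C\in\cF}(N_C)_{m_C}$ is
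$$
	\Big(\prod_{C\in\cF}\omega(C)^{m_C}\Big)\cdot
	a_L\Big(n-\sum_{C\in\cF}m_C|C|\Big)\Big/a_L(n).
$$
It follows that $\Prob_n(N_\cQ>0)\le e_n(\cQ)$. It also follows, by the method of
moments, that any finitely many $N_C$ converge jointly to independent Poisson
variables $Z_C$ with means $\omega(C)\rho_L^{|C|}$. Moreover $Z_\cQ=\infty$ almost
surely if $\mu(\cQ)=\infty$. With these $Z_C$, the proof of
Proposition \ref{suff} applies without change.
\end{proof}

\section{The Main Results}\label{sec main}

\begin{theorem}\label{main limit}
For an adequate class $\cA$ the following are equivalent.
\begin{thlist}
\item
Every adequate class with counting function $a(n)$ has a MSO limit law.
\item
Every class $\cA^\cQ$ has a first-order limit law.
\item
$\rho>0$, $a(n-1)/a(n)\to\rho$, and \eqref{UI intro} holds.
\end{thlist}
\end{theorem}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{nec}. Condition
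(c) depends only on the counting function. So it implies (a), by
Proposition \ref{suff} if $\rho<1$ and by Theorem \ref{compton}(a) if $\rho=1$.
\end{proof}

\begin{theorem}[Compton's conjecture]\label{main conj}
Let $\cA$ be an adequate class with $\rho>0$.
\begin{thlist}
\item
If $a(n)\rho^n$ is slowly oscillating, then $a(n)$ forces a MSO limit law iff
$$
	\sum_{m\le n}a(m)\rho^m\ =\ \rO\big(na(n)\rho^n\big).
$$
\item
Suppose $a(n)\sim n^\alpha L(n)\rho^{-n}$, with $L$ slowly varying. If
$\alpha>-1$, then $\cA$ has a MSO limit law. If $\alpha\le-1$, then some adequate
class with the same counting function has no first-order limit law.
\end{thlist}
Likewise, any adequate class with $a_L(n)\sim n^\alpha L(n)\rho_L^{-n}$, where
$\alpha>-1$ and $0<\rho_L<\infty$, has a labelled MSO limit law.
\end{theorem}
\begin{proof}
For $\rho<1$, (a) follows from Theorem \ref{main limit} and
Proposition \ref{SO prop}. For $\rho=1$, slow oscillation gives $a\in\RT_1$, and
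both sides of the equivalence hold, by Theorem \ref{compton}(a) and \eqref{mono}.

A regularly varying sequence of index $\alpha$ is slowly oscillating, by the
uniform convergence theorem. By Karamata's theorem it satisfies \eqref{mean} iff
$\alpha>-1$ (see \cite[$\S$1.5]{BGT}). So (b) follows from (a) and
Theorem \ref{main limit}, and the labelled statement follows from
Proposition \ref{lab prop}.
\end{proof}

This decides the matter for all asymptotic formulas built from real algebraic
operations, $\exp$ and $\log$.

\begin{corollary}
Suppose $a(n)\sim f(n)$, where $f$ is a logarithmico-exponential function in the
sense of Hardy. Then $a(n)$ forces a MSO limit law iff $\rho>0$ and
$$
	\lim_{n\to\infty}\frac{\log\big(a(n)\rho^n\big)}{\log n}\ >\ -1.
$$
\end{corollary}
\begin{proof}
By Theorem \ref{main limit} we can assume $\rho>0$. Let $v(x):=f(x)\rho^x$. The
functions $v'/v$ and $xv'/v$ are logarithmico-exponential, and so have limits in
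$[-\infty,\infty]$ (see \cite{Hardy}). The first limit is $0$ by the definition of
$\rho$, so $a\in\RT_\rho$. The second, say $\alpha$, is the limit in the statement.

If $\alpha$ is finite, then $v$ is regularly varying of index $\alpha$, and
Theorem \ref{main conj} applies. If $\alpha=\infty$, then $v$ is eventually
increasing, so $\cP_{n,K}$ is empty for large $K$ and $n$, and $a\in\UI$. If
$\alpha=-\infty$, then $\bA(\rho)<\infty$, so $\rho<1$, and $a\notin\UI$ by
Lemma \ref{cheb}.
\end{proof}

\begin{theorem}\label{main 01}
For an adequate class $\cA$ the following are equivalent.
\begin{thlist}
\item
$\rho>0$ and $\cA$ has a MSO 0--1 law.
\item
$a(n-1)/a(n)\to1$.
\item
The proportion of the members of size $n$ that have two isomorphic components
tends to $1$.
\end{thlist}
They hold under each of the conditions of Corollary \ref{tests}.
\end{theorem}
\begin{proof}
Statements (a) and (b) are equivalent by Theorem \ref{compton}(a). If (b) holds,
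then $\Prob_n(N_C\ge2)\to1$ for any fixed $C\in\cP$, by \eqref{joint}, and this
gives (c). Finally, (c) implies (b) by Proposition \ref{sqfree prop}.
\end{proof}

\begin{remark}
Woods's extra hypothesis does not follow from the asymptotics of $a(n)$. Start
with $\lfloor2^{n-1}/n\rfloor$ components of each size $n$. Then $\bA(x/2)$ is
$(1-x)^{-1/2}$ times a function that is analytic and nonzero for $|x|<\sqrt2$. So
$w(n)\sim Cn^{-1/2}$, by Schur's theorem (\cite[$\S$3.8]{density}).

Now add $\lfloor2^kk^{-3/4}\rfloor$ components of each size $k=4,8,16,\ldots$. This
multiplies $\bA(x/2)$ by a series $\sum v(n)x^n$ with $v(n)\ge0$. One has
$\sum v(n)(1+n)^{2/3}<\infty$, because the weight is submultiplicative and the
corresponding sum for the logarithm of the series converges. Splitting the
convolution at $n/2$ shows that the new class has $w(n)\sim C'n^{-1/2}$. So
Theorem \ref{main conj} applies, although $np(n)\rho^n$ is unbounded.
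\end{remark}

\begin{remark}
The conditions $a\in\RT_\rho$ and $\bA(\rho)=\infty$ together do not force a limit
law. Take $p(n)=\lfloor2^n/(n\log n)\rfloor$ for $n\ge2$. Then $\bA(1/2)=\infty$.
Also $a\in\RT_{1/2}$, since Bell and Burris \cite{BeBu2003} proved that
$p\in\RT_\rho$ implies $a\in\RT_\rho$ for $0<\rho\le1$. But
$\sum_{k\le n}kp(k)2^{-k}=\ro(n)$, so $a\notin\UI$ by Lemma \ref{cheb}.
\end{remark}

\begin{remark}
As in Theorem \ref{compton}, our classes need not be finitely axiomatizable. A
particular class whose counting function fails Theorem \ref{main limit}(c) may
still have a limit law. The theorem says that the law is then not a consequence
of the counting function.
\end{remark}

Corollary \ref{tests}(a) and Example \ref{disc ex} leave a gap, which suggests the
following question.

\begin{problem}
Let $1/2<c<1$. Does $p(n)=\ro\big(a(\lfloor cn\rfloor)\big)$ imply that $\cA$ has
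a MSO 0--1 law?
\end{problem}

\section{Appendix: Monadic Second-Order Logic}

MSO logic extends first-order logic by variables $U$ that range over subsets of
the universe, atomic formulas $U(x)$, and quantifiers $\forall U$ and $\exists U$.
Write $X\equiv_qY$ if $X$ and $Y$ satisfy the same MSO-sentences of quantifier
rank at most $q$, and write $cX$ for the disjoint union of $c$ copies of $X$. For
a finite relational language the following facts are standard
(\cite{Compton1989}, \cite[Chap.~6]{density}):
\begin{itemize}
\item
$\equiv_q$ has finitely many equivalence classes;
\item
$\equiv_q$ is a congruence for disjoint union;
\item
there is a $c$ such that $cX\equiv_q(c+1)X$ for all $X$.
\end{itemize}

\begin{lemma}[Compton]\label{logic}
For each MSO-sentence $\varphi$ there are a partition $\cP_1,\ldots,\cP_r$ of
$\cP$ and an integer $c$ such that the truth of $\varphi$ in $X\in\cA$ depends only
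on the numbers $\min\big(N_{\cP_i}(X),c\big)$, $1\le i\le r$.
\end{lemma}
\begin{proof}
Let $q$ be the quantifier rank of $\varphi$, let the $\cP_i$ be the
$\equiv_q$-classes in $\cP$, and take $c$ as above. Replace each component of $X$
by a fixed representative of its class, and discard all copies of a
representative after the first $c$. Neither operation changes the
$\equiv_q$-class of $X$.
\end{proof}

\end{document}
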